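# Universality and sonic-point structure in Type II collapse of neutron star matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Type II collapse of spherically symmetric perfect fluids whose equation of state contains a length scale. Noble and Choptuik found numerically that the $\Gamma=2$ ideal gas approaches the ultrarelativistic critical solution and has approximately its scaling exponent. Taking the published properties of the ultrarelativistic solution as hypotheses, we prove convergence and exact equality of the exponents for the full nonlinear equations. The proof covers every equation of state with an ultrarelativistic limit, barotropic or not, however slowly that limit is approached. For the $\Gamma=2$ ideal gas we also continue the critical solution through the sonic point. The reported expansion shock is a smooth isentropic layer with an explicit algebraic profile. Its relative thickness is proportional to $|t|^{2/3}$, where $|t|$ is the time remaining to the singularity. Beyond it the gas never becomes ultrarelativistic: $P/\rho_\circ$ has a finite, explicit limit, and the geometry tends to an outgoing Vaidya spacetime.

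## I. Introduction

Near the threshold of black hole formation, many matter models pass through a universal self-similar phase [1,2]. Let $p$ label a family of initial data, with threshold at $p^\star$. This phase ends at a length scale proportional to

$$
|p-p^\star|^{\gamma}, \tag{1}
$$

which sets the black hole mass and the maximum curvature. Such behavior is called Type II.

For the ultrarelativistic equation of state (EOS) $P=k\rho$, the critical solution is continuously self-similar (CSS). Evans and Coleman [3] found it for $k=1/3$, and Koike, Hara and Adachi [4] identified $1/\gamma$ with the growth rate of its one unstable mode. Other values of $k$ were treated in [5–7]. For $k=1$, Brady et al. [8] obtained $\gamma=0.9386\pm0.0005$.

Neutron star matter is not scale-free. Neilsen and Choptuik [7] argued that rest mass should become irrelevant at threshold, and supported this with simulations of a $\Gamma=1.4$ ideal gas. Novak [9], however, reported $\gamma\simeq0.52$ for stars with $\Gamma=2$. Noble and Choptuik [10] tuned those stars much more finely and found $\gamma=0.94\pm0.01$, with profiles approaching the $k=1$ solution. They conjectured similar universality for any realistic EOS with an ultrarelativistic limit. Their calculations were limited by an instability at the sonic point, where they observed an abrupt transition that they interpreted as an entropy-violating expansion shock.

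As far as we know, the evidence for this universality is still numerical or formal [2]. The closest theoretical result is the renormalization group theorem of Hara, Koike and Adachi [6]. It derives universality across matter models from assumed bounds on the evolution in an unspecified Banach space. Those bounds were not verified for a fluid, where the quasilinear equations cause the error of the linear approximation to lose a derivative. Recent analytic work on relativistic self-similar collapse [11,12] keeps $P=k\rho$, and the nonlinear stability theorems of [13,14] concern Newtonian fluids.

In this paper we prove three results.

1. For any EOS with an ultrarelativistic limit, a codimension-one set of data converges to the ultrarelativistic critical solution (Theorem 1).
2. The scaling exponent is exactly the ultrarelativistic one. Under a mild integrability condition, Eq. (1) holds with a limiting constant, and the solution that leaves the self-similar phase is itself independent of the EOS (Theorem 2).
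3. For the $\Gamma=2$ ideal gas, the approach to the ultrarelativistic fluid stops at the sonic point, and there is no shock there. We find the flow in the transition layer and beyond it (Theorem 3).

The existence and mode count of the *ultrarelativistic* solution are inputs, taken from the numerical literature and stated in Sec. II C. The theorems concern the neighborhood of the accumulation point. We do not prove that a particular star reaches that neighborhood.

Several ingredients come from elsewhere. The damping of high derivatives of a self-similar flow is used in [13,14]. Invariant cones are a classical tool of hyperbolic dynamics, and the two-norm technique comes from the theory of transfer operators [15,16]. Bicknell and Henriksen [17] joined a stiff fluid to null dust by hand in a cosmological problem. Brady et al. [8] observed that the continuation of the $k=1$ solution beyond the surface $v=1$ is a matter of definition. Here the ideal-gas equations select that continuation.

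Section II describes the model and the hypotheses. Section III develops the estimates, Sec. IV states and proves the results, and Sec. V concludes. Two calculations are deferred to appendices. Newton's constant and the speed of light are set to one, and $c$ denotes the speed of sound.

## II. Theoretical Model

### A. Equations of motion and equation of state

We use the polar-areal metric

$$
ds^2=-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2,\qquad a^{-2}=1-\frac{2m}{r},\qquad N\equiv\frac{\alpha}{a}.
$$

The fluid has velocity $v=\tanh\theta$, Lorentz factor $W=\cosh\theta$, pressure $P$ and specific entropy $s$. Its energy density is $\rho(P,s)$, and $c^{-2}=\partial_P\rho$. Define

$$
\lambda_\pm=\frac{v\pm c}{1\pm cv},\qquad D_\pm=\partial_t+N\lambda_\pm\partial_r,\qquad E=(\rho+P)W^2-P .
$$

For smooth flows the Einstein–Euler equations are (Appendix A)

$$
D_\pm\theta\pm\frac{D_\pm P}{(\rho+P)c}=-\alpha a\left[\frac{m}{r^2}+4\pi r\,\frac{P\mp c\rho v}{1\pm cv}\right]\mp\frac{2Ncv}{r(1\pm cv)}, \tag{2}
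$$

together with $(\partial_t+Nv\,\partial_r)s=0$ and

$$
\partial_r m=4\pi r^2E,\qquad \partial_r\ln\alpha=a^2\left[\frac{m}{r^2}+4\pi r\left((\rho+P)\sinh^2\theta+P\right)\right]. \tag{3}
$$

We say that the EOS has the *ultrarelativistic limit* $k\in(0,1]$ if

$$
\eta(P,s)\equiv\frac{\rho}{P}-\frac1k
$$

is smooth at large $P$, and $\eta$ and each of its derivatives with respect to $\ln P$ and $s$ tend to zero as $P\to\infty$, uniformly for $s$ in compact sets. Nothing is assumed at lower pressures.

For the ideal gas, $P=K(s)\rho_\circ^\Gamma$ and $\rho=\rho_\circ+P/(\Gamma-1)$, where $\rho_\circ$ is the rest-mass density. Hence $k=\Gamma-1$ and $\eta=\rho_\circ/P\propto P^{-(\Gamma-1)/\Gamma}$.

### B. Self-similar coordinates

We label the slices by their central pressure, requiring $t<0$ and $t^2P|_{r=0}$ to be constant. The constant is chosen so that $\alpha|_{r=0}=1$ on the CSS solution. Set

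$$
\tau=-\ln|t|,\qquad x=r/|t|,\qquad \phi=\ln(t^2P),\qquad M=m/|t|.
$$

Extend $\theta$ and $M$ to $x<0$ as odd functions, and $\phi,s,a,\alpha$ as even functions. The two equations (2) then become a single equation on an interval $[-R,R]$:

$$
\mathcal D\theta+\mu\,\mathcal D\phi+\beta\,\frac{\theta}{x}=F,\qquad \mathcal D_0s=0. \tag{4}
$$

Here $\mathcal D=\partial_\tau+V\partial_x$, $\mathcal D_0=\partial_\tau+V_0\partial_x$, and

$$
V=x+N\lambda_+,\qquad V_0=x+Nv,\qquad \mu=\frac{P}{(\rho+P)c},\qquad \beta=\frac{2Nc\tanh\theta}{(1+cv)\,\theta},
$$

$$
F=-2\mu-\alpha a\left[\frac{M}{x^2}+4\pi xe^{\phi}\,\frac{1-cv\rho/P}{1+cv}\right].
$$

At $x=0$ we have $\beta=2V$, and our labeling of the slices gives $\alpha=-2\mu/(3c\,\partial_x\theta)$. The equations depend explicitly on $\tau$ only through $\eta$ and $P\partial_P\eta$, evaluated at $P=e^{\phi+2\tau}$. The central entropy $s_c$ is conserved, and we restrict it to a fixed compact interval.

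### C. The ultrarelativistic critical solution

We assume the following properties of the fluid with $\eta=0$.

**(H1)** Equation (4) has a smooth $\tau$-independent solution $(\theta_*,\phi_*)$ on $[-R,R]$, with $2m<r$. The function $x+N\lambda_-$ has exactly one zero $x_h$ in $[0,R]$. This zero is simple, and $x_h<R$.

**(H2)** The smooth spherical modes $\propto e^{\kappa\tau}$ of this solution include exactly one with $\operatorname{Re}\kappa\ge0$, counted with algebraic multiplicity. Its growth rate $\kappa$ is positive.

The surface $x=x_h$ is the past sound cone of the accumulation point. The usual gauge mode, which shifts the accumulation time, is absent because the slices are labeled by central pressure. These are the properties found numerically in [4–6] for $k\lesssim0.89$ and in [8] for $k=1$. For intermediate values, see [7].

Theorem 3 uses one further finding of [8].

**(H3)** For $k=1$ the solution continues to some $x_1>R$, with $x>N$ on $[R,x_1]$. As $x\to x_1$, $v\to1$, while $a$, $\alpha$ and $t^2E$ have finite positive limits.

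By (H1), $V_*$ vanishes only at $-x_h$, where its slope is positive. Likewise $V_{0*}$ vanishes only at $0$, with positive slope. To see this, put $\Delta=aWe^{\phi_*/(1+k)}$. Conservation of the current $P^{1/(1+k)}u^a$ gives

$$
(x^2V_{0*}\Delta)'=\left(3-\frac{2}{1+k}\right)x^2\Delta .
$$

Thus all characteristics leave $[-R,R]$ at its ends, and no boundary condition is needed.

## III. Analytical Techniques

### A. Norms

For functions on $[-R,R]$, let

$$
\|f\|_j=\sum_{i<j}\sup|f^{(i)}|+\sup|xf^{(j)}| .
$$

The identity

$$
f^{(i)}(x)=\int_0^1y^i\,(xf)^{(i+1)}(yx)\,dy \tag{5}
$$

shows that this is equivalent to the $C^j$ norm of $xf$. The resulting Banach space $X_j$ is an algebra, is closed under composition with smooth functions, and embeds compactly in $X_{j-1}$. Differentiation maps $X_j$ to $X_{j-1}$, as does division of an odd function by $x$.

The metric gains a derivative. If the fluid variables are in $X_j$ with $j\ge2$, then

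$$
M/x^3=4\pi\int_0^1y^2\,(t^2E)(xy)\,dy\in X_j .
$$

Equation (3) now shows that $M/x$ and $\ln\alpha$ are in $C^{j+1}$. Hence $(a,\alpha,M/x^2)$ depends smoothly on the fluid variables, as a map from $X_j$ to $X_{j+1}$.

We measure the deviation from self-similarity by

$$
\mathbf u=(\theta-\theta_*,\ \phi-\phi_*,\ s-s_c).
$$

Its components are odd, even and even, and all vanish at $x=0$. Spaces of such triples are understood to carry these restrictions.

In Cartesian coordinates the Euler equations are symmetric hyperbolic. By the standard local theory [18], smooth data near $\mathbf u=0$ have a unique smooth solution. It depends smoothly on parameters and continues for as long as a sufficiently high norm $\|\mathbf u\|_j$ stays small.

An integer $n$, depending only on the CSS solution, is fixed below. Let $\bar\eta(\tau)$ be the supremum of $|\eta|$ and of its derivatives up to order $n+5$, taken over the allowed entropies and over $P\ge\frac12e^{2\tau}\min e^{\phi_*}$. Then $\bar\eta$ decreases to zero.

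### B. Damping at the sound cone

Every comparison that we need leads to a system for $\mathbf w=(w_1,w_2,w_3)$ of the form

$$
\mathcal Dw_1+\mu\,\mathcal Dw_2+\beta\,\frac{w_1}{x}=\chi_1w_1+\chi_2w_2+f,\qquad \mathcal D_0w_3=f_0, \tag{6}
$$

$$
\|f\|_j+\|f_0\|_j\le C\left(\|\mathbf w\|_{j-1}+\delta\|\mathbf w\|_j+h\right). \tag{7}
$$

The coefficients $V,V_0,\mu,\beta$ are evaluated on a solution with $\|\mathbf u\|_j+\bar\eta\le\delta$. The smooth functions $\chi_{1,2}(x)$ are the undifferentiated local coefficients in the linearization about the CSS solution. Metric variations are placed in $f$ and $f_0$, and account for the first term in Eq. (7). There are three cases.

* For the linearized equations with a source, $h$ bounds the source in $X_j$.
* For $\mathbf w=\mathbf u$, subtracting the equation for $(\theta_*,\phi_*)$ from Eq. (4) gives $h=\bar\eta$.
* For the difference $\mathbf w=\tilde{\mathbf u}-\mathbf u$ of two solutions, $h=\bar\eta\,|\tilde s_c-s_c|$. Here differences of coefficients multiply first derivatives of the second solution, so we require both solutions to be $\delta$-small in $X_{j+1}$.

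**Lemma 1.** *There is an integer $j_0$ such that the following holds for every $j\ge j_0$ and $T>0$, when $\delta$ is small enough. On a time interval of length $T$, written $[0,T]$, Eqs. (6) and (7) imply*

$$
\sup_{[0,T]}\|\mathbf w\|_j\le C\left(\|\mathbf w(0)\|_j+h\right). \tag{8}
$$

*If Eq. (7) also holds at order $j-1$, then*

$$
\|\mathbf w(T)\|_j\le C_je^{-T}\|\mathbf w(0)\|_j+C\left(\|\mathbf w(0)\|_{j-1}+h\right), \tag{9}
$$

*where $C_j$ does not depend on $T$.*

The proof is in Appendix B.

By Eq. (8) and the density of smooth functions, the linearized ultrarelativistic equations define a strongly continuous semigroup $S(\tau)$ on each $X_j$ with $j\ge j_0$. Let $\mathbf e$ be the unstable mode.

**Lemma 2.** *There are a bounded functional $L$ and a number $\kappa'>0$ such that $L\mathbf e=1$ and $LS(\tau)=e^{\kappa\tau}L$. With $\mathbf w^\perp=\mathbf w-(L\mathbf w)\mathbf e$,*

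$$
\|S(\tau)\mathbf w^\perp\|_j\le C_je^{-\kappa'\tau}\|\mathbf w^\perp\|_j\qquad(j\ge j_0).
$$

*Proof.* Hennion's theorem [15] concerns a bounded operator $\mathcal S$ satisfying $\|\mathcal S^iw\|\le r_i\|w\|+R_i|w|$, where the unit ball is totally bounded in the weaker norm $|\cdot|$. It states that the essential spectral radius of $\mathcal S$ is at most $\liminf r_i^{1/i}$. By Eq. (9), the essential growth bound of $S$ on $X_j$ is therefore at most $-1$.

It follows [19] that $X_j$ splits into two invariant subspaces. One is the finite-dimensional space $\mathcal E_j$ of generalized modes with growth rates of real part at least $-1/2$. On the other, $S$ decays exponentially faster than $e^{-\tau/2}$.

This description of the two subspaces shows that the projection onto $\mathcal E_{j+1}$ is the restriction of the projection onto $\mathcal E_j$. Since $X_{j+1}$ is dense in $X_j$, we get $\mathcal E_j=\mathcal E_{j+1}$. All these generalized modes are thus smooth, and (H2) applies to them.

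The entropy decouples and adds no nondecaying mode. Such a mode would have $|w_3|$ nonincreasing in $|x|$, with $w_3(0)=0$. ∎

### C. One-step estimates

Put $n=j_0+2$, and consider $j\in\{n-1,n,n+1\}$. Fix $T$ so large that $\Lambda\equiv e^{\kappa T}\ge4$ and the decay factors in Lemmas 1 and 2 are at most $1/4$ at all orders used. A subscript $i$ denotes evaluation at $\tau_i=\tau_0+iT$.

By Eq. (8) and continuity, a sufficiently small solution exists and stays small for one step. The quantity $\mathbf w(\tau_i+\tau)-S(\tau)\mathbf w_i$ solves the linearized equations with a source, which consists of small coefficients times $\mathbf w$ and its first derivatives, plus EOS terms. Applying Eq. (8) at order $j-1$ gives, for one solution and for a difference respectively,

$$
\|\mathbf u_{i+1}-S(T)\mathbf u_i\|_{n}\le C\left(\|\mathbf u_i\|_{n+1}^2+\bar\eta_i\right), \tag{10}
$$

$$
\|\mathbf w_{i+1}-S(T)\mathbf w_i\|_{j-1}\le C\delta_i\left(\|\mathbf w_i\|_j+|\tilde s_c-s_c|\right). \tag{11}
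$$

In Eq. (11), $j\le n$ and $\delta_i=\|\mathbf u_i\|_{j+1}+\|\tilde{\mathbf u}_i\|_{j+1}+\bar\eta_i$. Both bounds also hold for steps shorter than $T$.

These bounds lose a derivative, which Eq. (9) recovers. Define

$$
|\mathbf w|_j=\|\mathbf w^\perp\|_{j-1}+\vartheta\|\mathbf w\|_j .
$$

Fix $\vartheta>0$ so small that $\vartheta\|\mathbf e\|_j\le\frac12$ and, with $C$ from Eq. (9),

$$
C\vartheta\|\mathbf w\|_{j-1}\le\tfrac14\left(\|\mathbf w^\perp\|_{j-1}+|L\mathbf w|\right).
$$

Now combine Lemma 2, Eq. (10), and $\vartheta$ times Eq. (9). For small solutions, $Q_i=|\mathbf u_i|_{n+1}$ and $\ell_i=L\mathbf u_i$ satisfy

$$
Q_{i+1}\le\tfrac12Q_i+\tfrac14|\ell_i|+C\bar\eta_i,\qquad |\ell_{i+1}-\Lambda\ell_i|\le C(Q_i^2+\bar\eta_i). \tag{12}
$$

For a difference, put $B_i=L\mathbf w_i$ and $J_i=|\mathbf w_i|_j+|\tilde s_c-s_c|$. In the same way,

$$
|\mathbf w_{i+1}|_j\le\tfrac12|\mathbf w_i|_j+\tfrac14|B_i|+C\delta_i|\tilde s_c-s_c|,\qquad |B_{i+1}-\Lambda B_i|\le C\delta_iJ_i. \tag{13}
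$$

For small $\delta_i$ this gives $J_{i+1}\le\frac32J_i+\frac14|B_i|$, and hence the cone property

$$
J_i\le|B_i|\quad\Longrightarrow\quad J_{i+1}\le|B_{i+1}|\ \text{ and }\ |B_{i+1}|\ge\tfrac34\Lambda|B_i|\ge3|B_i|. \tag{14}
$$

We use $j=n$ for differences unless stated otherwise.

## IV. Results

Fix a small $\delta>0$, and let

$$
\mathcal N=\{\mathbf u:\ |\mathbf u|_{n+1}\le\delta,\ |L\mathbf u|\le\delta\}.
$$

Then choose $\tau_0$ so large that $\bar\eta(\tau_0)\le\delta^2$. This is a lower bound on the initial central pressure. We call a solution *critical* if $\mathbf u_i\in\mathcal N$ for every $i\ge0$.

### A. Universality of the critical solution

**Theorem 1.** *Assume (H1) and (H2), and let the EOS have the ultrarelativistic limit $k$. For each $s_c$ and each smooth $\mathbf u_0^\perp$ that is small enough in $X_{n+1}$, exactly one amplitude $\ell_0$ makes the data $\mathbf u_0^\perp+\ell_0\mathbf e$ critical. This amplitude is a Lipschitz function of $(\mathbf u_0^\perp,s_c)$.*

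*Every critical solution with smooth data is smooth on $|x|\le R$ for all $\tau\ge\tau_0$, and*

$$
\|\mathbf u(\tau)\|_{n+1}\to0\qquad(\tau\to\infty).
$$

*The convergence is exponential if $\bar\eta$ decays exponentially, as it does for every ideal gas.*

*Proof.* If $\mathbf u_i\in\mathcal N$, Eq. (12) gives $Q_{i+1}<\delta$. A solution can therefore leave $\mathcal N$ only through $|\ell|>\delta$. Moreover, $|\ell_i|\ge\delta/2$ forces it to leave at the next step, with the same sign of $\ell$.

The sets of $\ell_0\in[-\delta,\delta]$ that lead to a positive exit and to a negative exit are thus open, disjoint and nonempty. They cannot cover the interval, so a critical value exists.

By Eq. (14), two critical solutions must satisfy $|B_0|\le J_0$, since otherwise their difference would be unbounded. As $\vartheta\|\mathbf e\|_n\le\frac12$, this gives

$$
|B_0|\le C\left(\|\mathbf w_0^\perp\|_n+|\tilde s_c-s_c|\right),
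$$

which proves uniqueness and the Lipschitz bound.

For a critical solution let $\bar Q_i=\sup_{i'\ge i}Q_{i'}$. Since $\ell_i$ is bounded, summing the second inequality in Eq. (12) backward from infinity gives $|\ell_i|\le C(\delta\bar Q_i+\bar\eta_i)$. The first inequality then yields

$$
\bar Q_{i+1}\le\tfrac34\bar Q_i+C\bar\eta_i. \tag{15}
$$

Hence $\bar Q_i\to0$. It is summable if $\bar\eta_i$ is, and it decays exponentially if $\bar\eta_i$ does. Equation (8) covers the times between slices. ∎

In particular $\alpha|_{r=0}\to1$, so $|t|$ is asymptotic to the central proper time remaining before the singularity. The theorem applies also for $k\gtrsim0.889$, where the kink instability of [20] exists. Kink perturbations lie outside $X_n$, and they do not raise the codimension of the threshold for smooth data.

### B. Determination of $\gamma$

Consider a smooth family of data on the slice $\tau_0$, whose member $p^\star$ is critical. Call the family *transverse* if $e^{-\kappa\tau/2}\|\partial_p\mathbf u(\tau;p^\star)\|_n$ is unbounded. The initial tangent vectors that fail this condition form a linear subspace. By Eq. (14) that subspace does not contain $\mathbf e$, so transversality is generic.

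**Theorem 2.** *Under the assumptions of Theorem 1, consider a transverse family, and put $\gamma=1/\kappa$.*

*(a) For $p\ne p^\star$ close to $p^\star$, the solution leaves $\mathcal N$ at a time $t_{\rm exit}(p)$, and*

$$
\lim_{p\to p^\star}\frac{\ln|t_{\rm exit}(p)|}{\ln|p-p^\star|}=\gamma .
$$

*(b) Suppose also that $\int^\infty\bar\eta\,d\tau<\infty$. Then there is a constant $C_\star>0$ such that, with $\tau_p$ defined by*

$$
e^{-\tau_p}=C_\star|p-p^\star|^\gamma,
$$

*the shifted solutions $\mathbf u(\tau_p+\tau;p)$ converge to $\mathbf u^+(\tau)$ as $p\to p^\star$ from one side, and to $\mathbf u^-(\tau)$ from the other. The convergence is in $X_n$, locally uniformly on a half-line $\tau\le\bar\tau$.*

*Here $\mathbf u^\pm$ are the unique solutions of the ultrarelativistic equations with $\|\mathbf u^\pm\|_n=O(e^{\kappa\tau})$ and $L\mathbf u^\pm\sim\pm e^{\kappa\tau}$ as $\tau\to-\infty$. They depend only on the CSS solution.*

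*Proof.* Take $\mathbf w=\mathbf u(p)-\mathbf u(p^\star)$. Dividing Eq. (13) by $|p-p^\star|$ shows that it also holds for the tangent vector of the family. If that vector had $|B_i|\le J_i$ for all large $i$, then $J_i=O(2^i)=O(\Lambda^{i/2})$, contrary to transversality. So $|B_i|>J_i$ on some late slice, which we relabel $i=0$.

For $p$ near $p^\star$, the difference then starts in the cone (14), with $|B_0|$ comparable to $|p-p^\star|$. It grows by a factor of at least three per step until $\mathbf u(p)$ leaves $\mathcal N$.

Until then, iterating Eq. (12) with $\ell_i(p)=\ell_i(p^\star)+B_i$ gives

$$
\delta_i\le C(|B_i|+\omega_i),\qquad \omega_i=2^{-i}+\sum_{i'\le i}2^{i'-i}\left[Q_{i'}(p^\star)+\bar\eta_{i'}\right]. \tag{16}
$$

The sequence $\omega_i$ is independent of $p$ and tends to zero. In case (b) it is summable, by Eq. (15).

Inside the cone, $B_{i+1}=\Lambda B_i[1+O(\delta_i)]$. Since $|B_i|$ grows geometrically, for $I<i$ we obtain

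$$
B_i=B_I\Lambda^{i-I}\exp O\Big(|B_i|+\sum_{I\le i'<i}\omega_{i'}\Big). \tag{17}
$$

At exit, $\delta/2\le|B_i|\le C\delta$. Taking $I=0$ gives $\ln|p-p^\star|+i\kappa T=o(i)$, which proves (a).

For (b), put $b_I=\Lambda^{-I}L\,\partial_p\mathbf u_I(p^\star)$. Then $b_{I+1}=b_I[1+O(\omega_I)]$, so $b_I$ has a nonzero limit $b_\infty$. In Eq. (17), let $p\to p^\star$ at fixed $I$ and then let $I\to\infty$. As $p\to p^\star$ and $i\to\infty$ before exit,

$$
B_i=b_\infty(p-p^\star)\Lambda^i\left[1+O(|B_i|)+o(1)\right]. \tag{18}
$$

Define $\tau_p$ by $|b_\infty(p-p^\star)|\,e^{\kappa(\tau_p-\tau_0)}=1$. This has the stated form. By Eqs. (8), (16) and (18), the shifted solutions are bounded in $X_{n+1}$ by $Ce^{\kappa\tau}+o(1)$ for $\tau\le\bar\tau$, with $\bar\tau$ fixed. Their time derivatives are bounded in $X_n$.

By the Arzelà–Ascoli theorem, every sequence $p\to p^\star$ from one side has a convergent subsequence. Its limit solves the equations with $\eta=0$. Equation (18) gives the stated behavior as $\tau\to-\infty$ on a lattice of times, and Eq. (10) extends it to all times.

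It remains to show that such a limit is unique. Apply Eqs. (13) and (14) with $j=n-1$ to two limits of the same sign, on a lattice of times extending to $-\infty$. The central entropy now plays no role.

If $J_i>|B_i|$ at some step, the same holds at all earlier steps. There Eq. (13) gives $J_{i'+1}\le\frac34J_{i'}$, so $J$ would be unbounded in the past. Thus $J_i\le|B_i|$ always, and $B_{i+1}=\Lambda B_i[1+O(\Lambda^i)]$. Since $\Lambda^{-i}B_i\to0$ as $i\to-\infty$, all $B_i$ vanish, and so do all $J_i$. ∎

Thus, at any fixed stage of the departure from self-similarity, the mass function scales as $|p-p^\star|^\gamma$ and the pressure as $|p-p^\star|^{-2\gamma}$. The EOS and the family enter only through $C_\star$.

The condition in (b) holds for every ideal gas. It also holds when $\eta$ and its derivatives are $O(1/\ln^2P)$, the rate at which perturbative QCD approaches $k=1/3$. For such matter the asymptotic exponent is the radiation value $0.3558$ [4], however stiff the EOS is at nuclear densities.

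### C. The sonic point of the $\Gamma=2$ ideal gas

The stars of [10] are initially isentropic, and remain so wherever the flow has been smooth. In their units,

$$
P=\rho_\circ^2,\qquad \rho=\rho_\circ+\rho_\circ^2. \tag{19}
$$

Following [10], we call the radius $r_s(t)$ where $v=c$ the *sonic point*. It is distinct from the sound cone $x_h$.

**Theorem 3.** *Assume (H1)–(H3) with $k=1$. There is an $x_2>x_1$ such that every critical solution of Theorem 1 with the EOS (19) extends smoothly to $0\le x\le x_2$ for all sufficiently large $\tau$. As $t\to0$, the following hold.*

*(a) For $x<x_1$, it converges locally uniformly to the ultrarelativistic solution.*

*(b) For $x_1<x\le x_2$, the rescaled metric and stress-energy tensor converge to those of self-similar outgoing null dust. The product $|t|W$ has a finite positive limit, and*

$$
c\to\frac{r_1}{r},\qquad \frac{P}{\rho_\circ}\to\frac{r_1^2}{2(r^2-r_1^2)}. \tag{20}
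$$

*Here $r_1$ is the radius at which the outgoing light ray of the limiting spacetime through the given point crosses $x=x_1$. The ratio $r_1/r$ depends only on $x$.*

*(c) There is exactly one sonic point, and $r_s/|t|\to x_1$. Let $E_s=E(r_s,t)$, which grows as $t^{-2}$, and let $\mathcal V=x_1/N(x_1)>1$. At fixed $\zeta=(16E_s)^{1/3}\ln(r/r_s)$,*

$$
\lambda_-\to\frac{y^3-1}{y^3+1},\qquad \frac{P}{\rho_\circ}\sim\frac{(E_s/4)^{1/3}}{y},\qquad W\sim(2E_s)^{1/6}\,y, \tag{21}
$$

*where $y$ is the unique positive root of*

$$
(\mathcal V+1)(y-1)+\tfrac12(\mathcal V-1)(1-y^{-2})=\zeta. \tag{22}
$$

*Proof.* **Step 1: variables that remain regular.** Write $c=\tanh\sigma$. Then $\rho_\circ=\frac12\sinh^2\sigma$ and $dP/[(\rho+P)c]=2\,d\sigma$, so the left side of Eq. (2) is $D_\pm(\theta\pm2\sigma)$. With $\varepsilon=|t|$, define

$$
A=\sqrt\varepsilon\,e^{\theta/2+\sigma},\quad b=\sqrt\varepsilon\,e^{\theta/2-\sigma},\quad d=\frac{\varepsilon^2}{b^2},\quad z=b-d,\quad \xi=\frac{b}{b+d}.
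$$

For $\varepsilon>0$, each real $z$ determines $b$, $d$ and $\xi$ smoothly. Also $\min(b,d)\le\varepsilon^{2/3}$. Substitution gives

$$
v=\frac{A^2-d}{A^2+d},\quad c=\frac{A-b}{A+b},\quad \lambda_+=\frac{A^3-bd}{A^3+bd},\quad \lambda_-=\frac{Ab-d}{Ab+d},
$$

$$
\rho_\circ=\frac{(A-b)^2}{8Ab},\quad \varepsilon^2P=\frac{d(A-b)^4}{64A^2},\quad \varepsilon^2(\rho+P)=\frac{d(A^2-b^2)^2}{32A^2},
$$

$$
\varepsilon^2(\rho+P)W^2=\frac{(A^2-b^2)^2(A^2+d)^2}{128A^4},\quad 1-cv=\frac{2A(Ab+d)}{(A+b)(A^2+d)}. \tag{23}
$$

Let $G_\pm$ be $\varepsilon$ times the right side of Eq. (2), and let $V_\pm=x+N\lambda_\pm$. Then

$$
(\partial_\tau+V_+\partial_x)A=\tfrac12A(G_+-1),
$$

$$
(\partial_\tau+V_-\partial_x)z=H\equiv\tfrac12(b+2d)G_-+d-\tfrac12b. \tag{24}
$$

The only small denominator is $Ab+d$. It occurs in $\lambda_-$ and in the ratio $(b+2d)/(Ab+d)$. Both are smooth functions of $A>0$ and $\xi\in[0,1]$. In particular,

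$$
H=\frac{A^2N}{2x}\,\frac{b+2d}{Ab+d}+O(b+d), \tag{25}
$$

so $H$ has a positive lower bound when $z$ and $\varepsilon$ are small.

Since $x>N$, both $V_\pm$ are positive and $x$ can serve as the evolution variable. For $\mathbf Y=(A,z,M,\ln\alpha)$, Eqs. (3) and (24) take the diagonal form

$$
\partial_xY_i+\Sigma_i\,\partial_\tau Y_i=\mathcal F_i,\qquad \boldsymbol\Sigma=(1/V_+,\,1/V_-,\,0,\,0). \tag{26}
$$

All coefficients are smooth functions of $(x,A,M,\alpha,b,d,\xi)$.

**Step 2: the limiting profile.** As $\varepsilon\to0$ with $z<0$, we have $(b,d,\xi)\to(0,-z,0)$. Equation (26) becomes the $k=1$ system, with $e^\phi=dA^2/64$ and $t^2E=(A^4+d^2)/128$. By (H3), its CSS solution $\mathbf Y_*$ reaches $z=0$ at $x_1$, with $A>0$.

For $z>0$ we have instead $(b,d,\xi)\to(z,0,1)$. Continue $\mathbf Y_*$ beyond $x_1$ using the smooth ordinary differential equations of this second limit. By Eq. (25), $z_*$ becomes positive. Choose $x_2>x_1$ so that the continuation is regular and has $A>b>0$ and $x>N$ on $(x_1,x_2]$.

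In this region Eq. (23) gives $v=\lambda_\pm=1$ and $t^2P=t^2\rho=0$, while $t^2E=(A^2-b^2)^2/128>0$. This is outgoing null dust, whose spherical geometry is the Vaidya metric. Also $\varepsilon W=Ab/2$.

Let a dot denote $\partial_\tau+(x+N)\partial_x$, the derivative along outgoing light rays. Subtracting the two equations (2) gives

$$
4\dot\sigma=G_+-G_-=-\frac{4Nc}{x(1-c^2)} .
$$

Hence $\dot c/c=-N/x=-\dot r/r$. Since $c=1$ at $x_1$, we get $c=r_1/r$. With $P/\rho_\circ=c^2/[2(1-c^2)]$, this is Eq. (20).

Parts (a) and (b) will follow once we show that the solution exists and that $\mathbf Y\to\mathbf Y_*$.

**Step 3: no shock forms.** At $x=R$, the variables $A$ and $z$ are smooth functions of $(\theta,\phi,\varepsilon)$ up to $\varepsilon=0$. Theorem 1 and Eq. (4) therefore give $\mathbf Y\to\mathbf Y_*$ and $\partial_\tau\mathbf Y\to0$ there. We solve Eq. (26) from these data in the region

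$$
R\le x\le x_2,\qquad \tau\ge\hat\tau+\hat\Sigma\,(x-R),
$$

where $\hat\Sigma>\max 1/(x-N)$ and $\hat\tau$ is large. A smooth solution of such a diagonal system continues for as long as it obeys a priori $C^1$ bounds [21]. Since $\Sigma_i\ge0$, this can be applied on each bounded range of $\tau$.

It thus suffices to assume $|\mathbf Y-\mathbf Y_*|\le\delta'$ and $|\partial_\tau\mathbf Y|\le\delta'$ up to some value of $x$, with $\delta'$ small and fixed, and to improve both bounds. Under this assumption, Eq. (25) provides constants $z_0,h_0>0$ such that

$$
\frac{dz}{dx}\ge h_0\qquad\text{wherever }|z|\le z_0. \tag{27}
$$

This holds along every characteristic, including the lines of constant $\tau$.

Differentiating $z=b-d$ and $b^2d=\varepsilon^2$ gives

$$
\partial_zb=\frac{b}{b+2d},\qquad \varepsilon\partial_\varepsilon b=\varepsilon\partial_\varepsilon d=\frac{2bd}{b+2d}\le2\varepsilon^{2/3},
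$$

$$
\xi_z\equiv\partial_z\xi=\frac{3bd}{(b+2d)(b+d)^2}>0,\qquad \varepsilon\partial_\varepsilon\xi=-\tfrac23z\,\xi_z .
$$

Thus $|z|\xi_z\le\min(1,3\varepsilon^{2/3}/|z|)$. Treating $|z|\le\varepsilon^{1/3}$ and $|z|>\varepsilon^{1/3}$ separately, we find $|z|\xi_z\le3\varepsilon^{1/3}(1+\xi_z)$.

Put $\mathbf q=\partial_\tau\mathbf Y$, with the maximum norm on its components, and differentiate Eq. (26) in $\tau$. Along the $i$th characteristic,

$$
\left|\frac{dq_i}{dx}\right|\le C(1+\xi_z)\left(|\mathbf q|+e^{-\hat\tau/3}\right).
$$

The coefficient $\xi_z$ is as large as $\varepsilon^{-2/3}$ inside the layer, but it is controlled by a total derivative. For a large constant $C'$, the bounded positive function $\Phi=C'x+\xi$ satisfies

$$
\frac{d\Phi}{dx}\ge h_0(1+\xi_z)
$$

along every characteristic. This follows from Eq. (27) where $|z|\le z_0$, and from $\xi_z\le1/z_0$ elsewhere. Hence $|dq_i|\le C_1(|\mathbf q|+e^{-\hat\tau/3})\,d\Phi$.

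Let $\mathcal Q=\sup e^{-2C_1\Phi}(|\mathbf q|+e^{-\hat\tau/3})$. Integrating from $x=R$ gives

$$
\mathcal Q\le\sup_{\tau\ge\hat\tau}|\mathbf q(R,\tau)|+e^{-\hat\tau/3}+\tfrac12\mathcal Q .
$$

So $\mathbf q=o(1)$ uniformly as $\hat\tau\to\infty$, which improves the second bound.

At fixed $\tau$ we now have $\partial_x\mathbf Y=\boldsymbol{\mathcal F}+o(1)$, with $\boldsymbol{\mathcal F}$ bounded. Fix a small $\upsilon>0$ and split the range of $x$ into three parts.

* Up to $x_1-\upsilon$, the coefficients converge to those of the first smooth limit. Gronwall's inequality gives $\mathbf Y-\mathbf Y_*=o(1)$.
* Over a further interval of length $O(\upsilon)$, both $\mathbf Y$ and $\mathbf Y_*$ change by $O(\upsilon)$. By Eq. (27), $z$ rises above $\upsilon$ and cannot return below it.
* From there on, the coefficients converge to those of the second smooth limit. Gronwall's inequality gives $|\mathbf Y-\mathbf Y_*|\le C\upsilon+o(1)$, with $C$ independent of $\upsilon$.

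Since $\upsilon$ is arbitrary, the first bound is improved too. The smooth solution therefore exists up to $x_2$. Applying the same estimates with increasing $\hat\tau$ shows that $\mathbf Y\to\mathbf Y_*$ and $\partial_\tau\mathbf Y\to0$, uniformly on $[R,x_2]$.

**Step 4: the layer.** Put

$$
y=(Ab/d)^{1/3}=A^{1/3}b\,\varepsilon^{-2/3}.
$$

Then $\lambda_-=(y^3-1)/(y^3+1)$, and sonic points are the points where $y=1$. We have $y\to0$ for $x<x_1$ and $y\to\infty$ for $x>x_1$.

Where $y$ lies in a compact subset of $(0,\infty)$, both $b$ and $d$ are $O(\varepsilon^{2/3})$, and $x\to x_1$. There we use Eqs. (24) and (25), the limit $\partial_\tau z\to0$, and the identity $(Ab+d)V_-=(x+N)Ab+(x-N)d$. They give

$$
\left[(\mathcal V+1)+(\mathcal V-1)y^{-3}\right]\varepsilon^{2/3}\,\partial_xy=\frac{A_*(x_1)^{4/3}}{2x_1}+o(1). \tag{28}
$$

In particular $\partial_xy>0$ wherever $y=1$, so the sonic point is unique.

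By Eq. (23), $128\,\varepsilon^2E_s\to A_*(x_1)^4$. Integrating Eq. (28) from the sonic point gives Eq. (22), whose left side increases from $-\infty$ to $\infty$. Finally, $\rho_\circ\sim A/(8b)$ and $W\sim Ab/(2\varepsilon)$ give the remaining formulas in Eq. (21). ∎

The theorem accounts for several features reported in [10]. The speed $\lambda_-$ passes rapidly from $-1$ to $+1$ at the sonic point, as in Eq. (21). Outside it, Eq. (20) gives $P<\rho_\circ$ wherever $r>\sqrt{3/2}\,r_1$, however large the central pressure becomes.

The radial thickness of the layer scales as $|t|^{5/3}$. At the time displayed in [10], $\ln|t|\simeq-10.7$, so $|t|^{5/3}\simeq2\times10^{-8}$. The finest grid spacing there was $1.55\times10^{-7}$. This suggests that the numerical instability sets in when the layer can no longer be resolved, although our theorem concerns only the continuum equations.

## V. Conclusion

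Given an ultrarelativistic critical solution with one unstable mode, every fluid with that ultrarelativistic limit has the same local critical behavior. The threshold has codimension one, critical solutions converge to the CSS solution, and the exponent is exactly $1/\kappa$. This establishes the conjecture of Noble and Choptuik near the accumulation point, conditional on (H1) and (H2). For the $\Gamma=2$ ideal gas, the exponent is the same number that Brady et al. computed to be $0.9386\pm0.0005$.

For that gas, given (H3), the critical solution has three parts: an ultrarelativistic core, a smooth transonic layer, and an outgoing wind in which rest mass never becomes negligible. The layer shrinks faster than the self-similar scale, so a grid that follows that scale alone must eventually fail to resolve it.

Proofs of the hypotheses lie outside this paper. So does the later evolution of $\mathbf u^\pm$, and their identification with black hole formation and dispersal still rests on simulations. We have also not considered nonspherical perturbations.

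## Appendix A: Characteristic Form of the Equations

Let $e_0=\alpha^{-1}\partial_t$ and $e_1=a^{-1}\partial_r$. The four-velocity and its radial unit normal are

$$
u=\cosh\theta\,e_0+\sinh\theta\,e_1,\qquad \hat n=\sinh\theta\,e_0+\cosh\theta\,e_1 .
$$

For $X$ in the $(t,r)$ plane, write $\nabla_Xe_0=\varpi(X)e_1$. Then $\varpi(e_0)=\partial_r\alpha/(\alpha a)$, and the momentum constraint gives

$$
\varpi(e_1)=\frac{\partial_ta}{\alpha a}=-4\pi ra(\rho+P)\sinh\theta\cosh\theta .
$$

Using Eq. (3), we find

$$
\varpi(u)=a\left(\frac m{r^2}+4\pi rP\right)\cosh\theta,\qquad \varpi(\hat n)=a\left(\frac m{r^2}-4\pi r\rho\right)\sinh\theta .
$$

With $u(s)=0$, the Euler equations read

$$
u(\theta)+\varpi(u)+\frac{\hat n(P)}{\rho+P}=0,\qquad \frac{u(P)}{(\rho+P)c^2}+\hat n(\theta)+\varpi(\hat n)+\frac{2\sinh\theta}{ar}=0 .
$$

Add $\pm c$ times the second equation to the first, and multiply by $\alpha/[(1\pm cv)\cosh\theta]$. The result is Eq. (2).

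Conversely, these equations and Eq. (3) imply $\partial_tE+r^{-2}\partial_r[r^2N(\rho+P)W^2v]=0$. Integrating from the regular center recovers the momentum constraint.

## Appendix B: Proof of Lemma 1

The calculation requires only $\mathbf w\in X_{j+1}$ and coefficients in $X_j$. The even and odd parts of Eq. (6) give

$$
\|\partial_\tau\mathbf w\|_{j-1}\le C\left(\|\mathbf w\|_j+h\right). \tag{B1}
$$

Write $\simeq$ for equality up to terms bounded pointwise by

$$
C\left(\delta\|\mathbf w\|_j+|x|^{-1/2}\|\mathbf w\|_j^{1/2}\|\mathbf w\|_{j-1}^{1/2}+h\right). \tag{B2}
$$

Such terms include $O(\|\mathbf w\|_{j-1})$. They also include $\mathbf w^{(j-1)}$, which is bounded both by $\|\mathbf w\|_j$ and by $\|\mathbf w\|_{j-1}/|x|$.

**The acoustic equation.** Put $\mathcal Kg=(xg)^{(j)}$. The Leibniz rule gives

$$
\mathcal K(\psi g)=\psi\,\mathcal Kg+j\psi'(xg)^{(j-1)}+O(\|\psi\|_j\|g\|_{j-2}),\qquad \mathcal K(g')=(\mathcal Kg)'-g^{(j)} .
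$$

For $i=1,2$ it follows that

$$
\mathcal K\mathcal Dw_i\simeq(\mathcal D+jV')\mathcal Kw_i-Vw_i^{(j)},\qquad \mathcal K(\beta w_1/x)\simeq\beta w_1^{(j)},\qquad \mathcal Kw_i\simeq xw_i^{(j)} .
$$

Derivatives of $\mu$ are $O(\delta)$, because $\mu$ is constant when $\eta=0$. By Eq. (B1), they contribute only terms of the form (B2). Applying $\mathcal K$ to Eq. (6) and setting $Z_0=\mathcal Kw_1+\mu\mathcal Kw_2$, we obtain

$$
(\mathcal D+jV'+g_1)Z_0+\tfrac12g_2\left(w_1^{(j)}-\mu w_2^{(j)}\right)\simeq0, \tag{B3}
$$

where

$$
g_1=\frac{\beta-2V}{2x}-\frac12\left(\chi_1+\frac{\chi_2}{\mu}\right),\qquad g_2=\beta-x\left(\chi_1-\frac{\chi_2}{\mu}\right).
$$

The function $g_1$ is bounded because $\beta=2V$ at the origin.

The last term in Eq. (B3) couples ingoing and outgoing waves, and we now remove it. Let $\check V(x)=V(-x)$, and similarly for other functions. Subtracting Eq. (6) at $-x$ from Eq. (6) at $x$ gives

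$$
2\mathcal Dw_1=(V+\check V)(w_1'-\mu w_2')-\frac{\beta-\check\beta}{x}\,w_1+\mathcal R-\check{\mathcal R},
$$

where $\mathcal R=\chi_1w_1+\chi_2w_2+f$. Differentiate $j-1$ times. The coefficient $(\beta-\check\beta)/x$ lies in $X_{j-1}$, and its highest derivative is compensated by $w_1=O(x)$. Therefore

$$
\mathcal Dw_1^{(j-1)}\simeq\tfrac12(V+\check V)\left(w_1^{(j)}-\mu w_2^{(j)}\right).
$$

Since $V+\check V=N(\lambda_+-\lambda_-)>0$, we may define

$$
Z=Z_0+g_3\,w_1^{(j-1)},\qquad g_3=\frac{g_2}{V+\check V}.
$$

Equation (B3) becomes

$$
(\mathcal D+jV'+g_1)Z\simeq0. \tag{B4}
$$

For small $\delta$, the functions $|g_1|$, $|g_3|$ and $|V_0/x|$ are bounded by a constant $C_0$ that is *independent of $j$*.

**The entropy equation.** Direct differentiation shows that

$$
\left(\mathcal D_0+jV_0'-\frac{V_0}{x}\right)\left(xw_3^{(j)}\right)\quad\text{and}\quad\left(\mathcal D_0+(j-1)V_0'\right)w_3^{(j-1)} \tag{B5}
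$$

are both bounded by the right side of Eq. (7).

**Equivalence of norms.** The two terms of $Z_0$ have opposite parity, so $\sup|Z_0|$ bounds each of them. Equation (5) gives $|w_1^{(j-1)}|\le\sup|Z_0|/j$. For $j\ge2C_0$, the norm $\|\mathbf w\|_j$ is therefore equivalent to

$$
\sup|Z|+\sup|xw_3^{(j)}|+\sup|w_3^{(j-1)}|+\|\mathbf w\|_{j-1}.
$$

**Integration along characteristics.** Backward characteristics stay in $[-R,R]$. Since $V$ is positive near $x=0$, the integral of $|x|^{-1/2}$ along an acoustic characteristic over a time $\Delta\tau\le1$ is at most $C\sqrt{\Delta\tau}$. Integrating Eqs. (B1), (B4) and (B5) over such a time gives

$$
\sup\|\mathbf w\|_j\le C\|\mathbf w(0)\|_j+C\sqrt{\Delta\tau}\left(\sup\|\mathbf w\|_j+h\right).
$$

Taking $\Delta\tau$ small and iterating proves Eq. (8).

For the decay, note that $|V_*'(x)-V_*'(-x_h)|\le C|V_*(x)|$, because $V_*$ has a single, simple zero. Along a background characteristic, $\int|V_*|\,d\tau\le2R$. The same holds for $V_{0*}$. With

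$$
\nu=\min\left(V_*'(-x_h),\,V_{0*}'(0)\right)>0,
$$

the integrals $\int_0^TV'\,d\tau$ and $\int_0^TV_0'\,d\tau$ are thus at least $\nu T-C_2$, with $C_2$ independent of $T$. After increasing $C_2$ by one, this remains true for the perturbed characteristics, provided that $\delta$ is small for the given $T$.

Choose $j_0\ge6$ with $j_0-1\ge2C_0$ and $(j_0-1)\nu\ge C_0+1$. Integrate Eqs. (B4) and (B5) over $[0,T]$, and use Eq. (8) at orders $j$ and $j-1$. Writing $I_j=\|\mathbf w(0)\|_j+h$, we get

$$
\|\mathbf w(T)\|_j\le C_je^{-T}\|\mathbf w(0)\|_j+C\left(\delta I_j+I_j^{1/2}I_{j-1}^{1/2}+I_{j-1}\right).
$$

Take $\delta$ so small that $C\delta\le e^{-T}$, and apply Young's inequality to the middle term. This proves Eq. (9). ∎
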